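\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Fibrations by plane rational curves]{Fibrations by plane projective rational \\ curves of arbitrary degree}
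\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regular geometrically rational plane curves of every degree over every field of positive characteristic. This classifies birationally the fibrations by plane rational curves of degree at least four, and shows which degrees occur in each characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the birational classification of the fibrations $T\to B$, with smooth total space, whose general fibres are rational plane curves of degree $d$. Such a fibration is birationally determined by its generic fibre $C$. This is a regular curve over $K=k(B)$ which is \emph{geometrically rational}, meaning that $C_{\ov K}$ is integral and rational.

For $d\geq3$ the fibres are singular. The characteristic $p$ is then positive, and $p-1$ divides $(d-1)(d-2)$ by a theorem of Tate \cite{Tate52}. Degree three leads to the quasi-elliptic fibrations in characteristics two and three \cite{Que71,BM76}.

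In degree four, characteristic seven was treated by St\"ohr \cite{St04} and characteristic three by Salom\~ao \cite{Sal11,Sal14}. Characteristic two was settled by Hilario and St\"ohr \cite{HiSt23,HiSt24}, who proved that the generic fibre belongs to one of five explicit families of quartics \cite[Theorem~1.1]{HiSt24}. Later work concerns quartics of geometric genus one \cite{BMS25,HiSt25} and surfaces attached to the rational quartics \cite{HiPo26}. Families of higher degree with moving cusps have been constructed (see for instance \cite{ChCo21}), but we are not aware of a classification for any $d\geq5$.

We solve the problem for all $d$ and all $p$. The answer consists of four classes of basic curves and one operation. Let $q>1$ be a power of $p$, and let $h\in K[x,z]$ be a form of degree $q$ that does not lie in $K[x^p,z^p]$. It defines a finite purely inseparable morphism
\[ \vf_h:\PP^2\longrightarrow\PP^2,\qquad (x:y:z)\mapsto (x^q:y^q+h(x,z):z^q). \]
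An \emph{elementary substitution of exponent $q$} transforms a ternary form in two steps. First one makes an invertible linear change of variables over $K$, subject to the condition that the resulting form $G$ has partial derivative $G_y\neq0$. Then one passes from $G$ to
\[ G\circ\vf_h=G(x^q,\,y^q+h(x,z),\,z^q). \]
If $\pa$ is a derivation of $K$, then $f^\pa$ denotes the form obtained by applying $\pa$ to the coefficients of $f$.

\begin{thm}\label{main}
Let $C$ be a regular geometrically rational plane projective curve over a field $K$ of characteristic $p>0$. In suitable coordinates over $K$, the curve is defined by a form $f$ that arises by $r\geq0$ elementary substitutions from one of the following \emph{basic forms}:
\begin{enumerate}[\upshape (i)]
\item\label{line} $y$;
\item\label{conic} $ax^2+by^2+cz^2$,\\
where $p\neq2$ and $a,b,c\in K^*$;
\item\label{centre} $y^qz+h(x,z)$,\\
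where $q>1$ is a power of $p$ and $h$ is a form of degree $q+1$ with $h(1,0)\neq0$;
\item\label{klein} $\Tr_{L|K}\big(a\,\xi^{e-1}\sigma(\xi)\big)$,\\
where $e\geq3$ is such that $e^2-3e+3$ is a power of $p$, where $L$ is a cyclic cubic Galois algebra over $K$ with generating automorphism $\sigma$, where $a\in L^*$, and where $x,y,z$ are the coordinates of $\xi\in L$ in a basis.
\end{enumerate}
Conversely, every form $f$ obtained in this way defines a geometrically rational curve. This curve is regular if and only if $f$, $f_x$, $f_y$, $f_z$ and the forms $f^\pa$ have no common zero in $\PP^2(\ov K)$.

The class and the degree $e$ of the basic form, together with the sequence $q_1,\dots,q_r$ of exponents, are invariants of $C\subset\PP^2$; we call them its \emph{type}. Every type is realized by a regular curve over every imperfect field of characteristic $p$.
\end{thm}

In item~\ref{klein} the algebra $L$ is a cyclic cubic field extension or $K^3$. In the second case the form is
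\[ a_1x^{e-1}y+a_2y^{e-1}z+a_3z^{e-1}x,\qquad a_1,a_2,a_3\in K^*. \]
The first admissible pairs $(e,p)$ are $(3,3)$, $(4,7)$, $(5,13)$, $(7,31)$ and $(8,43)$; the pair $(4,7)$ gives twists of the Klein quartic. Proper powers also occur, since $20^2-3\cdot20+3=7^3$.

For $d\geq4$ it is enough to assume that $C_{\ov K}$ is a plane curve: the embedding then exists over $K$ and is unique (Proposition~\ref{plane}). Hence the type is an invariant of the abstract curve, and Proposition~\ref{iso} reduces the isomorphism problem to linear transformations of the basic curves. As $d=e\,q_1\cdots q_r$, we can replace Tate's necessary condition by one that is also sufficient.

\begin{cor}\label{degrees}
Over an algebraically closed field of characteristic $p>0$, a fibration by plane rational curves of degree $d$ with smooth total space exists if and only if
\[ d=p^i,\qquad d=p^i+p^j,\qquad\text{or}\qquad d=p^ie, \]
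where $i,j\geq0$, $e\geq3$ and $e^2-3e+3$ is a power of $p$. The total space can be taken to be a projective surface.
\end{cor}

In characteristic two, the degrees that occur are therefore those with at most two non-zero binary digits. The smallest degree that occurs in no characteristic is $15$.

The classes can be told apart by their tangent lines. A plane curve is \emph{strange} if its tangents at the smooth points pass through a fixed point, its \emph{centre}. Table~\ref{table} shows what happens for $d\geq2$.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
 & degree & strange & the centre lies on $C$\\ \hline
(ii), $r=0$ & $2$ & No & --\\
(iii), $r=0$ & $q+1$ & Yes & Yes\\
(iv), $r=0$ & $e\geq3$ & No & --\\
$r\geq1$ & $e\,q_1\cdots q_r$ & Yes & No\\ \hline
\end{tabular}
\medskip
\caption{Properties of the curves in Theorem~\ref{main}.}\label{table}
\end{table}

For $(d,p)=(4,2)$ there are two types, and in Section~\ref{small} we distribute the five families of \cite{HiSt24} between them. In that case the normal forms of Hilario and St\"ohr are finer than ours: they use fewer parameters and record arithmetic properties of the non-smooth point. We neither use nor rederive them.

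The proofs in \cite{HiSt23,HiSt24} compute Riemann--Roch spaces of the function field. We work instead with vector fields on an ambient surface. The tangent sheaf of a regular non-smooth geometrically rational curve is invertible of degree at least three (Section~\ref{tangent}). This makes the bundle of vector fields tangent to the curve unstable, and produces a global vector field. For strange curves the argument takes place on Hirzebruch surfaces and can be iterated (Section~\ref{strange}). For the other curves it takes place on $\PP^2$ and leads to trinomials (Section~\ref{nonstrange}).

The principle that a plane curve with large Tjurina number is tangent to a vector field of low degree is due to du Plessis and Wall \cite{dPW99}; see also \cite{EsKl03}. The instability arguments are of the kind introduced by Schwarzenberger \cite{Sch61} and Bogomolov. The local contribution in Lemma~\ref{degT}(b) is essentially the differential degree of \cite{BMS25}, and the regularity criterion is Zariski's \cite{Zar47}.

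\section{Regular geometrically rational curves on surfaces}\label{tangent}

Throughout, $K$ is a field of characteristic $p>0$, with separable closure $K_s$ and algebraic closure $\ov K$. Degrees and intersection numbers are taken over the base field. Regularity is preserved by separable algebraic extensions of $K$, and a regular closed point with separable residue field is smooth.

Let $C$ be a regular geometrically rational curve of arithmetic genus $g$ on a smooth projective surface $S$ over $K$. The partial derivatives of a local equation of $C$ cut out an effective divisor $J$ on $C$, supported at the non-smooth points. Its degree $\tau$ is the total Tjurina number of $C_{\ov K}$. Since $C$ is regular, there is an exact sequence of vector bundles
\[ 0\longrightarrow T_C\longrightarrow T_S|_C\longrightarrow\OO_C(C)(-J)\longrightarrow0. \]
By adjunction,
\begin{equation}\label{t}
t:=\deg T_C=\tau+2-2g.
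\end{equation}

\begin{lem}\label{degT}
\textup{(a)} The integer $\tau$ is divisible by $p$.

\textup{(b)} We have $t\geq2+\sum(m_P-1)$, where $m_P$ runs over the multiplicities of the singular points of $C_{\ov K}$. In particular $t\geq3$ if $g>0$.
\end{lem}

\begin{proof}
(a) The points of $J$ have inseparable residue fields.

(b) Let $\nu:\PP^1_{\ov K}\to C_{\ov K}$ be the normalization. It is bijective, because $C_{K_s}$ is normal and $\ov K(C)|K_s(C)$ is purely inseparable. The differential $d\nu:T_{\PP^1}\to\nu^*T_S$ is non-zero and factors through the subbundle $\nu^*T_C$. So it has $t-2$ zeros, counted with multiplicity. At the point above $P$, local coordinates of $S$ centred at $P$ have order at least $m_P$, and their derivatives have order at least $m_P-1$.
\end{proof}

\begin{lem}\label{chern}
\textup{(a)} The vector fields on $S$ tangent to $C$ form a vector bundle of rank two with $c_1=-(K_S+C)$ and $c_2=c_2(S)-t$.

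\textup{(b)} Let $E\cong\PP^1_K$ be a curve on $S$ with $\eps:=C\cdot E\in\{0,1\}$ and $E\neq C$. The vector fields tangent to both $C$ and $E$ form a vector bundle $\EE$ of rank two with
\[ c_1(\EE)=-(K_S+C+E),\qquad c_2(\EE)=c_2(S)-2-t+\eps. \]
Moreover there is an exact sequence $0\to\OO_E\to\EE|_E\to\OO_E(2-\eps)\to0$.
\end{lem}

\begin{proof}
We use the standard formula for elementary modifications. Let $\mathcal V$ be a bundle of rank two on $S$, let $\Gamma\subset S$ be a curve, and let $\mathcal N\subset\mathcal V|_\Gamma$ be a line subbundle. Then the kernel of $\mathcal V\to\mathcal V|_\Gamma/\mathcal N$ is locally free, with Chern classes $c_1(\mathcal V)-\Gamma$ and $c_2(\mathcal V)-\deg\mathcal N$.

For (a) take $\mathcal V=T_S$ and $\mathcal N=T_C$. For (b) modify first along $E$ with $\mathcal N=T_E$, and then along $C$. If $\eps=1$, then local equations $u$ of $E$ and $v$ of $C$ are coordinates at the intersection point. The first modification has basis $u\pa_u,\pa_v$ there, and $\EE$ has basis $u\pa_u,v\pa_v$. Thus in the second step $\mathcal N=T_C(-C\cap E)$, which has degree $t-\eps$. Finally, the image of $\EE|_E\to T_E$ is $T_E(-C\cap E)$. Its kernel is trivialized by $u\pa_u$, whose class does not depend on the coordinates.
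\end{proof}

We shall often pass from a curve to a quotient.

\begin{lem}\label{descent}
Let $C\to C'$ be a finite faithfully flat morphism of curves over $K$, not necessarily proper. If $C$ is regular and geometrically rational, then so is $C'$.
\end{lem}

\begin{proof}
Regularity and integrality descend along faithfully flat morphisms (see \cite[Theorem~23.7]{Mat86} for the former). Rationality over $\ov K$ follows from L\"uroth's theorem.
\end{proof}

\section{Strange curves}\label{strange}

Let $V(f)\subset\PP^2$ be geometrically integral of degree $d\geq2$. A point $(\alpha:\beta:\gamma)\in\PP^2(\ov K)$ is a centre if and only if $\alpha f_x+\beta f_y+\gamma f_z$ vanishes on the curve, which for degree reasons means that it is the zero form.

There is at most one centre. Otherwise we could arrange $f_x=f_y=0$ over $\ov K$. Euler's formula would give $zf_z=d\cdot f$, and as $z\nmid f$ both sides would vanish. Then $f$ would be a $p$-th power. Being the only solution of a linear system over $K$, the centre of a strange curve is $K$-rational. We move it to
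\[ O:=(0:1:0), \]
so that $f\in K[x,y^p,z]$. This leads us to weighted homogeneous equations.

Let $n$ be a power of $p$, and give $x,y,z$ the weights $1,n,1$. We consider weighted homogeneous polynomials of degree $mn+\eps$ of the shape
\begin{equation}\label{shape}
F=y^mz^\eps+(\text{terms of lower degree in }y),\qquad m\geq1,\quad\eps\in\{0,1\}.
\end{equation}
Let $\pi:S_n\to\PP^1$ be the Hirzebruch surface with a section $E$ of self-intersection $-n$. The complement of $E$ is $\PP(1,n,1)\setminus\{O\}$, the union of the affine planes $z=1$ and $x=1$, and $\pi$ is given by $(x:z)$. The Picard group has as a basis the section $H=V(y)$ and a fibre $\Phi$, and
\[ H^2=n,\quad H\cdot\Phi=1,\quad H\cdot E=0,\quad K_{S_n}=-E-H-2\Phi. \]
The closure $C_F\subset S_n$ of the zero scheme of $F$ has class $mH+\eps\Phi$. As $C_F\cdot E=\eps$, it is smooth along $E$.

\begin{prop}\label{key}
Let $F$ be as in \eqref{shape}, with $n>1$, $m\geq2$ and $F_y\neq0$. If $C_F$ is regular and geometrically rational, then $\eps=0$ and
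\[ F=G(x^p,\,y+h(x,z),\,z^p), \]
where $h$ is a form of degree $n$ and $G$ is of shape \eqref{shape} for the weight $n/p$, with the same $m$ and with $\eps=0$.
\end{prop}

\begin{proof}
Let $\EE$ be the bundle of vector fields tangent to $C_F$ and $E$. By Lemma~\ref{chern},
\[ c_1(\EE)=-(m-1)H+(2-\eps)\Phi,\qquad c_2(\EE)=2+\eps-t. \]
By adjunction $2g=(m-1)(mn-2+2\eps)>0$, so $t\geq3$. If $\eps=1$, then $p$ divides $2g$. In that case \eqref{t} and Lemma~\ref{degT}(a) give $t\equiv2\pmod p$, hence $t\geq4$. In both cases
\begin{equation}\label{negative}
c_2(\EE)<0.
\end{equation}

On the generic fibre of $\pi$ the bundle $\EE$ splits as $\OO(-a)\oplus\OO(-a')$, with $a\leq a'$ and $a+a'=m-1$. The first summand extends to a saturated invertible subsheaf $\LL\subset\EE$, say of class $-aH+b\Phi$. The quotient $\EE/\LL$ is torsion free with first Chern class $-a'H+(2-\eps-b)\Phi$. Therefore
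\begin{equation}\label{ineq}
\begin{aligned}
c_2(\EE)&\geq(-aH+b\Phi)\cdot\big(-a'H+(2-\eps-b)\Phi\big)\\
&=a'(na-2+\eps)+(a'-a)(2-\eps-b).
\end{aligned}
\end{equation}
As $\LL$ is saturated, the map $\LL|_E\to\EE|_E$ is non-zero. The exact sequence in Lemma~\ref{chern}(b) shows that $b=\deg\LL|_E\leq2-\eps$. If $a\geq1$, then both summands in \eqref{ineq} are non-negative, contrary to \eqref{negative}. Hence $a\leq0$.

We claim that the projection $\LL\to\pi^*T_{\PP^1}=\OO(2\Phi)$ is non-zero. Since $F_y\neq0$, a vertical vector field is tangent to $C_F$ and $E$ only if it vanishes on both curves. So on the generic fibre the kernel of $\EE\to\pi^*T_{\PP^1}$ has degree $2-(m+1)<0$, and it cannot contain $\OO(-a)$. This proves the claim, which in turn forces $a=0$. Now \eqref{ineq} reads $c_2(\EE)\geq-(m-1)b$, and so $b\in\{1,2\}$.

The projection $\LL=\OO(b\Phi)\to\OO(2\Phi)$ is given by a binary form of degree $2-b\leq1$. A linear change of $x$ and $z$ affects neither the hypotheses on $C_F$ nor the conclusion, so we may assume that this form is $z^{2-b}$. The section $z^b$ of $\LL$ is a vector field $D$ that is tangent to $C_F$ and vanishes on the fibre $z=0$. Its projection to $\PP^1$ has a double zero at $z=0$. After scaling, in the chart $z=1$ we thus have
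\[ D=\pa_x+w(x,y)\,\pa_y,\qquad w\in K[x,y]. \]
The other chart has coordinates $1/x$ and $y/x^n$, and $D(y/x^n)=w/x^n$ because $p\mid n$. This function vanishes on the fibre $z=0$. Hence every monomial $x^iy^j$ of $w$ satisfies $i+nj<n$, that is, $w=w(x)$ has degree less than $n$.

It follows that $D$ lowers weighted degrees. As $F(x,y,1)$ divides its image under $D$, this image is zero. Then also $D^p=w^{(p-1)}(x)\,\pa_y$ annihilates $F(x,y,1)$, and $F_y\neq0$ implies $w^{(p-1)}=0$. So $w$ contains no monomial $x^i$ with $i\equiv-1\pmod p$. We can therefore write $w=-h_x(x,1)$ with a form $h(x,z)$ of degree $n$.

In the coordinates $x$ and $y+h(x,1)$ the vector field $D$ is $\pa_x$. Consequently $F$ is a linear combination of products
\[ x^{pi}(y+h)^jz^k,\qquad pi+nj+k=mn+\eps. \]
In each of them $k\equiv\eps\pmod p$. If $\eps=1$, then $z$ divides $F$, which is impossible because $C_F$ is integral. Hence $\eps=0$, and $F$ has the asserted form.
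\end{proof}

\begin{thm}\label{thm:strange}
Let $C=V(f)$ be a regular geometrically rational plane curve of degree $d\geq2$ that is strange with centre $O$. Let $q$ be the largest power of $p$ such that $f\in K[x,y^q,z]$.
\begin{enumerate}[\upshape (a)]
\item If $O\in C$, then after a linear change of $x$ and $z$ the form $f$ is a basic form of class~\ref{centre}.
\item If $O\notin C$, then $f=G\circ\vf_h$, where $h\notin K[x^p,z^p]$ has degree $q$, where $G_y\neq0$, and where $V(G)$ is a regular geometrically rational plane curve of degree $d/q$.
\end{enumerate}
\end{thm}

\begin{proof}
If the rational point $O$ lies on the regular curve $C$, then it is a smooth point, and we may assume that the term of highest degree in $y$ is $y^{d-1}z$. Otherwise we may assume that it is $y^d$. Thus $f=F(x,y^q,z)$, where $F$ is of shape \eqref{shape} for the weight $q>1$ and $F_y\neq0$. We have $\eps=1$ in case (a) and $\eps=0$ in case (b). Lemma~\ref{descent}, applied in the charts $z=1$ and $x=1$, shows that $C_F$ is regular and geometrically rational.

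(a) Proposition~\ref{key} forces $m=1$. So $f=y^qz+h(x,z)$, and $z\nmid h$ by irreducibility.

(b) If $m=1$, then $f=y^q+h(x,z)$ and we take $G=y$. If $m\geq2$ we apply Proposition~\ref{key}. The resulting polynomial again has non-zero derivative with respect to $y$. By Lemma~\ref{descent} it again defines a regular geometrically rational curve. So we can repeat the step until the weight has dropped to $1$. Composing the substitutions we get $F=G(x^q,y+h,z^q)$, with $h$ of degree $q$ and $G$ an ordinary form of degree $m$. The curve $V(G)$ avoids $O$, so it is isomorphic to $C_G$. Finally $h\notin K[x^p,z^p]$, since $f$ is not a $p$-th power over $\ov K$.
\end{proof}

\section{Curves that are not strange}\label{nonstrange}

In this section $C=V(f)$ is a regular geometrically rational plane curve of degree $d\geq3$ that is not strange.

\begin{thm}\label{thm:klein}
The integer $q:=d^2-3d+3$ is a power of $p$, and $f$ is a basic form of class~\ref{klein} with $e=d$.
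\end{thm}

We prepare the proof with three lemmas. Let $\EE$ be the bundle of vector fields on $\PP^2$ tangent to $C$. By Lemmas~\ref{degT} and~\ref{chern}, we have $c_1(\EE)=3-d$ and $c_2(\EE)=3-t\leq0$.

\begin{lem}\label{free}
We have $t=3$ and $\EE\cong\OO\oplus\OO(3-d)$.
\end{lem}

\begin{proof}
The sections of $T_{\PP^2}(-1)$ are the derivations with constant coefficients. As $C$ is not strange, $H^0(\EE(-1))=0$. Let $j\geq0$ be minimal with $H^0(\EE(j))\neq0$. A non-zero section of $\EE(j)$ has a finite zero scheme, of length
\[ c_2(\EE(j))=3-t+j(j+3-d)\geq0. \]
Suppose that $j\geq1$. Then $j\geq d-3$. So $H^0(\EE)=0$, and by Serre duality $h^2(\EE)=h^0(\EE(d-6))=0$. This gives $\chi(\EE)\leq0$, whereas by Riemann--Roch
\[ \chi(\EE)=2+\tfrac12(d-3)(d-6)+(t-3)\geq1. \]
Hence $j=0$. Then $t=3$, and the section vanishes nowhere. Thus $\EE$ is an extension of $\OO(3-d)$ by $\OO$, and such an extension splits on $\PP^2$.
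\end{proof}

By Lemma~\ref{degT}(b), the curve $C_{\ov K}$ has exactly one singular point, and its multiplicity is two. By \eqref{t} we have $\tau=(d-1)(d-2)+1=q$. This is an odd number divisible by $p$, so $p\neq2$. Let $\pp$ be the non-smooth point of $C_{K_s}$.

\begin{lem}\label{local}
On $C_{K_s}$ we have $J=\pp$. In particular $q=\deg\pp$ is a power of $p$.
\end{lem}

\begin{proof}
We may assume $K=K_s$. Choose coordinates such that $O\notin C$, the singular point is $(x_0:y_0:1)$, and $y_0$ is a root of $f(x_0,y,1)$ of multiplicity exactly two. Let $A$ be the completion of $K[x]$ at the minimal polynomial $x^N-c$ of $x_0$, where $N$ is a power of $p$. Its residue field $\kappa=K(x_0)$ is separably closed. So $(y-y_0)^2$ lies in $\kappa[y]$, and $y_0\in\kappa$ because $p\neq2$. Therefore $\pp$ has degree $N$, and $N>1$ as $\pp$ is not smooth.

By Hensel's lemma and completion of the square, the completed local ring at $\pp$ is $A[y]/(y^2-\Delta)$, with $\Delta$ in the maximal ideal of $A$. It is regular, so $\Delta$ is a unit times $x^N-c$, and $y$ is a local parameter. Since $p\mid N$, the derivative $d\Delta/dx$ is a multiple of $\Delta=y^2$. The ideal of $J$ is thus generated by $y$.
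\end{proof}

A vector field on $\PP^2$ is given by a $3\times3$ matrix, determined up to adding scalars. We let the matrix act on $K[x,y,z]$ as a derivation.

\begin{lem}\label{diagonal}
There is a vector field $D$ over $K$, tangent to $C$, whose matrix has three distinct eigenvalues and whose three zeros are smooth points of $C$.
\end{lem}

\begin{proof}
Let $D\in H^0(\EE)$ be non-zero, and let $Z$ be its zero scheme as a section of $T_{\PP^2}$. If $Z$ contained a curve, then this would be a line, because $H^0(T_{\PP^2}(-2))=0$. Division by its equation would give a non-zero section of $\EE(-1)$. So $Z$ is finite, of length $c_2(\PP^2)=3$. As $T_C$ is a subbundle of $T_{\PP^2}|_C$, the scheme $Z\cap C$ is the divisor of $D|_C\in H^0(T_C)$, which has degree $t=3$. Therefore $Z\subset C$ as schemes.

If $\pp\in Z$, then $q\leq3$, that is, $d=3$ and $Z=J$. In this case $H^0(\EE)$ is two-dimensional and embeds in $H^0(T_C)$, so there is another $D$ whose divisor on $C$ is different from $J$. We may thus assume that $C$ is smooth along $Z$.

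We now work over $\ov K$. The Jordan decomposition of the matrix induces that of its action on forms of degree $d$. As $f$ is an eigenvector, it is annihilated by the nilpotent part. If this part has rank one, then it is a linear form times a derivation with constant coefficients, and $C$ is strange.

If it has rank two, then in suitable coordinates $D=x\pa_y+y\pa_z$ and $Df=0$. The scheme $Z$ is supported at $(0:0:1)$, and in the chart $z=1$ its ideal is $(x-y^2,y^3)$. Give $x,y,z$ the weights $2,1,0$. As $C$ contains $Z$ and is smooth there, the part of $f$ of lowest weight is a non-zero multiple of $z^{d-2}(xz-y^2)$. The derivation $D$ raises weights by one, so it annihilates this part. However,
\[ D\big(z^{d-2}(xz-y^2)\big)=(d-3)\,xyz^{d-2}-(d-2)\,y^3z^{d-3}\neq0. \]
Hence the matrix is diagonalizable, and its eigenvalues are distinct because $Z$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
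The first assertion is in Lemma~\ref{local}. For the second we assume at first that $K=K_s$. Choose coordinates $(x_1,x_2,x_3)=(x,y,z)$ in which $D=\sum w_ix_i\pa_{x_i}$, with distinct $w_i$. All monomials of $f$ have the same eigenvalue under $D$.

The coordinate points $P_1,P_2,P_3$ are smooth points of $C$. So for each $i$ the form $f$ contains a monomial $x_i^{d-1}x_j$ with $j\neq i$. The index $j=\sigma(i)$ is unique because the $w_j$ are distinct. If $\sigma(j)=i$, then $(d-2)(w_i-w_j)=0$, and so $q\equiv1\pmod p$, which is false. Hence $\sigma$ is a $3$-cycle. After renumbering, $f$ contains the monomials
\begin{equation}\label{three}
x^{d-1}y,\qquad y^{d-1}z,\qquad z^{d-1}x.
\end{equation}
We will show that it contains no others.

Put $z=1$ and $s=y^{d-1}/x$. Then $s$ and $y$ are coordinates on the torus $xy\neq0$, and $f/x$ is a Laurent polynomial in $s$ and $y$ containing the monomials $s^{2-d}y^q$, $s$ and $1$. Let $N$ be the greatest common divisor of its exponents of $y$, and write
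\[ f/x=G(s,y^N),\qquad G\in K[s^{\pm1},u^{\pm1}]. \]
Then $N$ divides $q$. The vector field $D$ annihilates every monomial of $f/x$, in particular $s$, while $Dy=(w_2-w_3)y\neq0$. Therefore $p$ divides $N$.

We claim that $N=q$. If $p=3$ this is clear, since $d^2-3d+3$ is never divisible by $9$. Let $p>3$. Then $d\geq4$ and $\deg\pp=q>d$, so $\pp$ lies on no coordinate line. Let $W$ be the form of degree $d$ with
\[ W/x=(uG_u)(s,y^N). \]
It is obtained from $f$ by multiplying the term that corresponds to $s^iu^j$ by $j$. By the choice of $N$ we have $W\neq0$.

Suppose that $W$ vanishes at $\pp$. On $C$ we have $\sum x_if_{x_i}=\sum w_ix_if_{x_i}=0$. So the gradient of $f$ is proportional to
\[ \big((w_3-w_2)yz,\ (w_1-w_3)xz,\ (w_2-w_1)xy\big). \]
The entries of the gradient cut out $J=\pp$, and those of the displayed vector cut out $P_1+P_2+P_3$. Hence the rational section $f_x/(yz)$ has divisor $\pp-P_1-P_2-P_3$. It follows that $yzW/f_x$ is a global section of $\OO_C(3)$, and so is the restriction of a cubic form $A$. Multiplying by $x$ we get an identity
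\begin{equation}\label{syzygy}
xyz\,W=A\cdot xf_x+B\cdot f
\end{equation}
with cubic forms $A$ and $B$.

Grade $K[x,y,z]$ by $\Z/N\Z$, giving $x,y,z$ the degrees $d-1,1,0$. The forms $W$, $xf_x$ and $f$ are homogeneous of the same degree. So in \eqref{syzygy} we may assume that $A$ and $B$ have the degree of $xyz$. A cubic monomial $x^{1+i}y^{1+j}z^{1-i-j}$ of that degree satisfies $j\equiv(1-d)i\pmod N$, whence
\[ i^2+ij+j^2\equiv q\,i^2\equiv0\pmod p. \]
For a cubic monomial the left-hand side is $0$, $1$ or $3$. As $p>3$, we get $i=j=0$. Thus $W=\alpha\,xf_x+\beta f$ with $\alpha,\beta\in K$. The monomials $y^{d-1}z$ and $z^{d-1}x$ do not occur in $W$, so $\beta=\alpha=0$. This contradicts $W\neq0$.

Therefore $G_u$ does not vanish at the singular point $(s_0,y_0)$. By the implicit function theorem, $C_{\ov K}$ has there a formal equation
\[ (y-y_0)^N=\psi(s-s_0). \]
The power series $\psi$ has order two, since the multiplicity is two and $N>2$. As $p\mid N$ and $p\neq2$, the Tjurina number is $N$. So $N=\tau=q$, as claimed.

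By the claim, the monomials of $f/x$ lie in the group generated by $s$ and $s^{2-d}y^q$. So every monomial of $f$ is a product of powers of the monomials \eqref{three}, with exponents $\lambda_1,\lambda_2,\lambda_3\in\Z$ of sum $1$. Its degrees in $x$, $y$ and $z$ are the non-negative integers
\[ (d-1)\lambda_1+\lambda_3,\qquad(d-1)\lambda_2+\lambda_1,\qquad(d-1)\lambda_3+\lambda_2. \]
If $\lambda_1<0$, then $\lambda_3\geq(d-1)|\lambda_1|$ and $\lambda_2\geq1$, so the sum is at least $2$. By cyclic symmetry all $\lambda_i$ are non-negative, and the monomial is one of \eqref{three}.

Finally let $K$ be arbitrary. The matrix of $D$ generates an \'etale cubic $K$-algebra $L$, over which $K^3$ is free of rank one. Identify $K^3$ with $L$. Then the three $K$-algebra homomorphisms $x_i:L\to K_s$ are coordinates that diagonalize $D$, and we have proved that
\[ f=\sum_i a_i\,x_i^{d-1}x_{\sigma(i)},\qquad a_i\in K_s^*. \]
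The Galois group of $K_s|K$ permutes the $x_i$ and fixes $f$. So its action on the indices commutes with $\sigma$, and it permutes the $a_i$ accordingly. By Galois theory, $\sigma$ comes from a $K$-automorphism of $L$, with $x_i\circ\sigma=x_{\sigma(i)}$, and $a_i=x_i(a)$ for some $a\in L^*$. Thus $L$ is a cyclic Galois algebra and $f=\Tr_{L|K}(a\,\xi^{d-1}\sigma(\xi))$.
\end{proof}

\section{Regularity and isomorphism classes}\label{converse}

We turn to the remaining assertions of Theorem~\ref{main}.

\begin{prop}\label{rational}
A form obtained from a basic form by elementary substitutions defines a geometrically rational curve.
\end{prop}

\begin{proof}
We may assume $K=\ov K$. Then a finite purely inseparable extension of a rational function field in one variable is again rational. Classes~\ref{line} and~\ref{conic} are clear.

In class~\ref{centre} the line $z=0$ is not a component. The affine equation is $y^q=-h(x,1)$, and the right-hand side is not a $p$-th power because it has degree $q+1$. In class~\ref{klein} no coordinate line is a component. With $z=1$, $s=y^{e-1}/x$ and $q=e^2-3e+3$, the equation on the torus is $a_1y^q=-s^{e-2}(a_2s+a_3)$, and the right-hand side has a simple zero. So in both cases the curve is integral and rational.

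Let now $V(G)$ be integral and rational with $G_y\neq0$, and let $f=G\circ\vf_h$. The morphism $\vf_h$ is finite and bijective, so $V(f)$ is irreducible. We have
\[ f_x=h_x\cdot(G_y\circ\vf_h),\qquad f_z=h_z\cdot(G_y\circ\vf_h). \]
The factor $G_y\circ\vf_h$ does not vanish identically on $V(f)$. One of $h_x,h_z$ is non-zero, and it vanishes only on lines through $O$. The support of $V(f)$ is not such a line, since $V(G)$ is not. Hence $V(f)$ is generically smooth, and so integral. It is a purely inseparable cover of $V(G)$, and therefore rational.
\end{proof}

\begin{lem}[Zariski \cite{Zar47}]\label{zariski}
A plane curve $V(f)$ is regular if and only if $f,f_x,f_y,f_z$ and the forms $f^\pa$ have no common zero in $\PP^2(\ov K)$.
\end{lem}

\begin{proof}
By Euler's formula it is enough to work in a chart $\Spec A$, $A=K[x,y]$. The curve is regular at a maximal ideal $\mm\ni f$ if and only if $f\notin\mm^2$. As $\FF_p$ is perfect, the map $\mm/\mm^2\to\Omega_{A/\FF_p}\otimes A/\mm$ is injective \cite[Theorems~25.2 and~26.9]{Mat86}. Now
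\[ \Omega_{A/\FF_p}=A\,dx\oplus A\,dy\oplus(A\otimes_K\Omega_{K/\FF_p}). \]
The first two components of $df$ are $f_x$ and $f_y$. The third vanishes modulo $\mm$ if and only if all $f^\pa$ do.
\end{proof}

The basic curves of classes~\ref{line} and~\ref{conic} are smooth. For the others the criterion reads as follows.

\begin{cor}\label{explicit}
\textup{(a)} A basic curve of class~\ref{centre} is regular if and only if $h_x(x,1)$ and the polynomials $h^\pa(x,1)$ have no common root.

\textup{(b)} A basic curve of class~\ref{klein} is regular if and only if $a\,\sigma(a)^{e-2}\sigma^2(a)^{1-e}\notin L^p$.
\end{cor}

\begin{proof}
(a) The only point on $z=0$ is the smooth point $O$. Apply the lemma in the chart $z=1$.

(b) We may pass to $K_s$. Rescaling $x$ and the form, we obtain
\[ c\,x^{e-1}y+y^{e-1}z+z^{e-1}x,\qquad c=a_1a_2^{e-2}a_3^{1-e}. \]
This curve is not smooth, being geometrically rational of positive arithmetic genus. It meets the coordinate lines only at the coordinate points, where it is smooth. As $f^\pa=\pa(c)\,x^{e-1}y$, it is regular if and only if $c$ is not a $p$-th power. The same holds after permuting the indices cyclically.
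\end{proof}

Fix a type, and in class~\ref{klein} take $L=K^3$. Consider the coefficients of the basic form, of the linear changes and of the forms $h$ as coordinates $u=(u_1,\dots,u_M)$. The conditions imposed on them define a non-empty open subscheme $U\subset\AAA^M_{\FF_p}$. We denote the resulting form by $f_u$. Its coefficients are polynomials in $u$ over $\FF_p$.

\begin{lem}\label{total}
Let $u\in U(\ov K)$, and let $P$ be a singular point of $V(f_u)$. Then $(\pa f_u/\pa u_i)(P)\neq0$ for some $i$.
\end{lem}

\begin{proof}
Let $Q$ be the image of $P$ on the basic curve. Suppose that $Q$ is singular. In class~\ref{centre} we have $Q\neq O$, and in class~\ref{klein} the point $Q$ lies on no coordinate line. So some monomial of the basic form with a variable coefficient does not vanish at $Q$, and we differentiate with respect to that coefficient.

If $Q$ is smooth, then $r\geq1$. Write $f_u=G\circ\lambda\circ\vf$, where $G$ is the basic form, $\lambda$ is the first linear change, and $\vf$ is a triple of forms without common zero. The derivative with respect to the entry $\lambda_{ij}$ takes at $P$ the value $G_{x_i}(Q)\,\vf_j(P)$. This is non-zero for suitable $i$ and $j$.
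\end{proof}

\begin{prop}\label{existence}
If $K$ is imperfect, then the points $u\in U(K)$ for which $V(f_u)$ is regular are Zariski dense in $U_K$.
\end{prop}

\begin{proof}
Consider the pairs $(u,v)\in U\times\AAA^M$ such that $\sum v_i\,\pa f_u/\pa u_i$ vanishes at no singular point of $V(f_u)$. They form an open set $U'$, because $\PP^2$ is proper. It is non-empty by Lemma~\ref{total}, because each $V(f_u)$ has only finitely many singular points.

Choose $\theta\in K\setminus K^p$ and a derivation $\pa$ of $K$ with $\pa\theta=1$. If $u_i=\alpha_i^p+\theta\beta_i^p$ with $\alpha_i,\beta_i\in K$, then $\pa u_i=\beta_i^p$. As $K$ is infinite, it follows that the pairs $(u,\pa u)$ with $u\in K^M$ are Zariski dense in $\AAA_K^{2M}$. Finally $f_u^\pa=\sum\pa(u_i)\,\pa f_u/\pa u_i$. So by Lemma~\ref{zariski} the curve $V(f_u)$ is regular whenever $(u,\pa u)\in U'$.
\end{proof}

Next we show that the last substitution can be recovered from the curve.

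\begin{prop}\label{iso}
Let $C=V(G\circ\vf_h)$ and $C'=V(G'\circ\vf_{h'})$ be regular geometrically rational curves, where $G_y\neq0$, $G'_y\neq0$, and $h$ and $h'$ have degrees $q$ and $q'$. Then both curves are strange with centre $O$, and neither passes through $O$.

A transformation $\mu\in\PGL_3(K)$ maps $C$ onto $C'$ if and only if $q=q'$ and
\[ \vf_{h'}\circ\mu=\lambda\circ\vf_h \]
for some $\lambda\in\PGL_3(K)$ that maps $V(G)$ onto $V(G')$.
\end{prop}

\begin{proof}
The equations have zero derivative with respect to $y$, so $O$ is the centre. The map $\vf_h$ fixes $O$ and pulls its maximal ideal back into the square of this ideal. So a regular curve $V(G\circ\vf_h)$ avoids $O$.

The stated condition on $\mu$ is clearly sufficient. Conversely, let $\mu(C)=C'$. Then $\mu$ fixes the centre $O$. The exponent $q$ is the inseparable degree of the projection of $C$ from $O$, so $q=q'$. Write $\mu=(\ell_1:cy+\ell_2:\ell_3)$, with linear forms $\ell_i$ in $x$ and $z$. Then
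\[ \vf_{h'}\circ\mu=\big(\ell_1^q:c^qy^q+\ell_2^q+h'(\ell_1,\ell_3):\ell_3^q\big)=\lambda_0\circ\vf_{h''} \]
for some $h''$ and some linear $\lambda_0$ fixing $O$. We may therefore assume that $\mu$ is the identity.

In the function field of $C$, with $z=1$, both $y^q+h$ and $y^q+h'$ are separable over $K(x^q)$, because $G$ and $G'$ are irreducible and $G_y,G'_y\neq0$. Their difference lies in $K(x)$, which is purely inseparable over $K(x^q)$. Hence $h'-h\in Kx^q+Kz^q$. So $\vf_{h'}=\lambda\circ\vf_h$ with $\lambda$ linear, and $\lambda$ maps $V(G)=\vf_h(C)$ onto $V(G')=\vf_{h'}(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We obtain the equation by induction on $d$. Lines are of class~\ref{line}. If $d\geq2$ and $C$ is strange, we apply Theorem~\ref{thm:strange} and the induction hypothesis. In characteristic two every smooth conic is strange, so a conic that is not strange is of class~\ref{conic}. The remaining curves are covered by Theorem~\ref{thm:klein}.

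The converse, the regularity criterion and the existence statement are Proposition~\ref{rational}, Lemma~\ref{zariski} and Proposition~\ref{existence}.

It remains to see that the type is well defined. A basic curve of class~\ref{centre} has its centre $O$ on the curve. Those of classes~\ref{conic} and~\ref{klein} are not strange, as their three partial derivatives are linearly independent. Together with Proposition~\ref{iso} this gives Table~\ref{table}. So the curve determines whether $r=0$, and in that case it determines the class. If $r\geq1$, then Proposition~\ref{iso} recovers the last exponent and the preceding curve. That curve is regular by Lemma~\ref{descent}, since $\vf_h$ is flat, and we conclude by induction.
\end{proof}

\begin{rem}
The theorem also describes the regular plane curves $V(f)$ for which only the reduction of $V(f)_{\ov K}$ is assumed to be integral and rational. If such a curve is not geometrically reduced, then all partial derivatives of $f$ vanish. So $f=G(x^p,y^p,z^p)$, and $V(G)$ is regular by flatness. Repeating this, we find $f=G(x^q,y^q,z^q)$ with $q$ a power of $p$ and $V(G)$ as in Theorem~\ref{main}.
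\end{rem}

\section{Universal fibrations by plane projective rational curves}

The generic fibre of a fibration by plane curves is, a priori, a plane curve only over $\ov K$. The next result removes this difficulty. Its uniqueness part is a classical theorem of Max Noether (see \cite{Har86}).

\begin{prop}\label{plane}
Let $C$ be a regular proper curve over $K$ such that $C_{\ov K}$ is isomorphic to an integral rational plane curve of degree $d\geq4$. Then $C$ embeds in $\PP^2_K$, and the embedding is unique up to $\PGL_3(K)$.
\end{prop}

\begin{proof}
Let $\LL=\OO(1)$ on $C_{\ov K}$. Then $h^0(\LL)=3$, and the dualizing sheaf is $\omega=\LL^{d-3}$. Let $\LL'$ come from another plane embedding, necessarily of degree $d$. Take a divisor $\Gamma$ of $\LL'$ consisting of $d$ distinct smooth points. By Riemann--Roch, $\Gamma$ imposes $d-2$ conditions on $H^0(\omega)$, that is, on forms of degree $d-3$ in the first embedding. The Hilbert function of $\Gamma$ increases strictly until it reaches $d$. If $\Gamma$ were not collinear, its value would be $3$ in degree $1$, and so at least $d-1$ in degree $d-3$. Hence $\Gamma$ is a line section and $\LL'\cong\LL$. This proves uniqueness, over $\ov K$ and hence over its subfields.

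In the Picard scheme of $C_{K_s}$, consider the determinantal subscheme of line bundles of degree $d$ with $h^0\geq3$. Its tangent space at $\LL$ consists of the classes in $H^1(\OO)$ whose cup product with every section of $\LL$ is zero. By Serre duality this is the annihilator of the image of
\[ H^0(\LL)\otimes H^0(\LL^{d-4})\longrightarrow H^0(\omega). \]
This map is surjective. So $\LL$ is a geometrically reduced isolated point, and it is defined over $K_s$. As $C(K_s)\neq\emptyset$, it is represented by a line bundle, which embeds $C_{K_s}$ in $\PP^2_{K_s}$.

By uniqueness and Galois descent, $C$ lies on a Severi--Brauer surface $\Sigma$ over $K$. If $C_{K_s}$ is strange, then its centre gives a $K$-point of $\Sigma$. Otherwise $d^2-3d+3>3$ is a prime power by Theorem~\ref{thm:klein}. It is not divisible by $9$, so $3\nmid d$. Then a combination of $C$ and $K_\Sigma$ is a divisor of degree one on $\Sigma$. In both cases $\Sigma\cong\PP^2_K$.
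\end{proof}

Let $k$ be an algebraically closed field of characteristic $p$. By a \emph{fibration by plane rational curves of degree $d$} we mean a proper dominant morphism $T\to B$ of smooth irreducible $k$-varieties whose geometric generic fibre is isomorphic to an integral rational plane curve of degree $d$. For each type, with parameter space $U$ as in Section~\ref{converse}, put
\[ Z=\{(P,u)\in\PP^2_k\times U_k : f_u(P)=0\}. \]

\begin{thm}\label{universal}
The projection $Z\to U_k$ is a fibration by plane rational curves. Every fibration $T\to B$ by plane rational curves of degree $d\geq4$ has a well-defined type. In classes \ref{line}--\ref{centre} it is birationally equivalent to the pullback of the corresponding $Z\to U_k$ along a rational map $B\dashrightarrow U_k$. In class~\ref{klein} the same holds after a cyclic extension of $k(B)$ of degree one or three.
\end{thm}

\begin{proof}
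The variety $Z$ is smooth by Lemma~\ref{total}, and the fibres are integral and rational by Proposition~\ref{rational}. The generic fibre of $T\to B$ is regular, so Proposition~\ref{plane} and Theorem~\ref{main} apply over $K=k(B)$. After splitting $L$ in class~\ref{klein}, the generic fibre is $V(f_u)$ for some $u\in U(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{degrees}]
The listed integers are exactly the products $e\,q_1\cdots q_r$ attached to the types. So the condition is necessary for $d\geq4$ by Theorem~\ref{universal}. The degrees $1$ and $2$ are always listed. If $d=3$, then $p\in\{2,3\}$ by Tate's theorem, and $3$ is listed for these primes.

Conversely, by Proposition~\ref{existence} each type is realized over $k(\PP^1)$. A regular projective model of such a curve over $\PP^1$ is a smooth surface with the required fibration.
\end{proof}

\section{Curves of small degree}\label{small}

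Let $d=4$ and $p=2$. The basic curve must be a line, and the sequence of exponents is $(4)$ or $(2,2)$. Accordingly, in suitable coordinates, every regular geometrically rational quartic is given by
\[ y^4+h(x,z)=0\qquad\text{or}\qquad G(x^2,\,y^2+xz,\,z^2)=0, \]
where $V(G)$ is a smooth conic. The first and the fourth family of \cite[Theorem~1.1]{HiSt24} are visibly of the first type. The second, third and fifth are of the second type. In the notation of that theorem, the forms $G(X,Y,Z)$ are respectively
\begin{gather*}
Y^2+bXY+aZ^2+(c+1)XZ+dX^2,\\
bY^2+(Z+aX)Y+dZ^2+b^2c^3XZ+(ab^2c^3+a^2d)X^2,\\
Y^2+d(Z+bX)Y+(c+a)Z^2+b^2cX^2.
\end{gather*}
For $p=3$ and $p=7$ the quartics are basic, of class~\ref{centre} and~\ref{klein} respectively.

For quintics, Tate's theorem allows $p\in\{2,3,5,7,13\}$. By Corollary~\ref{degrees} the primes $3$ and $7$ do not occur. The equations are $y^4z+h(x,z)=0$ for $p=2$ and $y^5+h(x,z)=0$ for $p=5$, while for $p=13$ the curves are of class~\ref{klein}. For instance, by Corollary~\ref{explicit} the pencil
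\[ t_0(y^4z+z^4x)+t_1x^4y=0 \]
has a regular generic member in characteristic $13$. It gives a smooth rational surface fibred by quintics with a single moving cusp, formally isomorphic to $v^2=u^{13}$.

Sextics occur exactly for $p\in\{2,3,5\}$, and curves of degree seven exactly for $p\in\{7,31\}$.

\begin{thebibliography}{ChCo21}

\bibitem[BM76]{BM76} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. \textbf{35} (1976), 197--232.

\bibitem[BMS25]{BMS25} G. Borelli, C. D. D. Moreira and R. Salom\~ao, \emph{Non-smooth regular curves via a descent approach}, arXiv:2501.17353.

\bibitem[ChCo21]{ChCo21} Q. Chen and R. Contreras, \emph{Plane $\AAA^1$-curves on the complement of strange rational curves}, arXiv:2108.09024.

\bibitem[dPW99]{dPW99} A. A. du Plessis and C. T. C. Wall, \emph{Application of the theory of the discriminant to highly singular plane curves}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 259--266.

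\bibitem[EsKl03]{EsKl03} E. Esteves and S. Kleiman, \emph{Bounds on leaves of foliations of the plane}, arXiv:math/0304147.

\bibitem[Har86]{Har86} R. Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986), 375--386.

\bibitem[HiPo26]{HiPo26} C. Hilario and Q. Posva, \emph{Fibered surfaces associated to some regular non-smooth curves in characteristic $2$}, arXiv:2612.30846.

\bibitem[HiSt23]{HiSt23} C. Hilario and K.-O. St\"ohr, \emph{Fibrations by plane quartic curves with a canonical moving singularity}, arXiv:2306.08579.

\bibitem[HiSt24]{HiSt24} C. Hilario and K.-O. St\"ohr, \emph{Fibrations by plane projective rational quartic curves in characteristic two}, arXiv:2409.05464.

\bibitem[HiSt25]{HiSt25} C. Hilario and K.-O. St\"ohr, \emph{A class of geometrically elliptic fibrations by plane projective quartic curves}, arXiv:2510.24862.

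\bibitem[Mat86]{Mat86} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Que71]{Que71} C. S. Queen, \emph{Non-conservative function fields of genus one, I}, Arch. Math. \textbf{22} (1971), 612--623.

\bibitem[Sal11]{Sal11} R. Salom\~ao, \emph{Fibrations by nonsmooth genus three curves in characteristic three}, J. Pure Appl. Algebra \textbf{215} (2011), 1967--1979.

\bibitem[Sal14]{Sal14} R. Salom\~ao, \emph{Fibrations by curves with more than one nonsmooth point}, Bull. Braz. Math. Soc. \textbf{45} (2014), 267--292.

\bibitem[Sch61]{Sch61} R. L. E. Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc. London Math. Soc. (3) \textbf{11} (1961), 623--640.

\bibitem[St04]{St04} K.-O. St\"ohr, \emph{On Bertini's theorem in characteristic $p$ for families of canonical curves in $\PP^{(p-3)/2}$}, Proc. London Math. Soc. (3) \textbf{89} (2004), 291--316.

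\bibitem[Tate52]{Tate52} J. Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952), 400--406.

\bibitem[Zar47]{Zar47} O. Zariski, \emph{The concept of a simple point of an abstract algebraic variety}, Trans. Amer. Math. Soc. \textbf{62} (1947), 1--52.

\end{thebibliography}

\end{document}
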